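\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\title{Unirationality of moduli of maximal Calabi--Yau surface pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,B)$ be a semi-log canonical surface pair with $K_X+B\equiv 0$ and maximal boundary, polarized by an ample divisor. We prove that every irreducible component of the locus of such pairs in the moduli space of stable pairs is unirational. The coefficients of $B$ are arbitrary rational numbers and $X$ may be reducible. This extends the two-dimensional case of the unirationality conjecture of Hacking, Keel and Yu to all maximal Calabi--Yau surface pairs. We also prove that the moduli spaces in their conjecture are uniruled in every dimension, except for that of projective space with a hyperplane, which is a point.
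\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Calabi--Yau pair is a connected projective semi-log canonical pair $(X,B)$ with $K_X+B$ numerically trivial. It is \emph{maximal} if a dlt model of its normalization has a zero-dimensional stratum. Such pairs are also said to have coregularity zero or, in the case of surfaces, to be of Type III. Toric varieties with their toric boundary and Looijenga pairs are the basic examples. Although moduli spaces of polarized Calabi--Yau varieties can be of general type, mirror symmetry led Hacking, Keel and Yu to the following prediction.

\begin{conj}[{\cite[Conjecture 1.1]{HKY}}]\label{conj}
Consider triples $(X,E,\Theta)$, where $X$ is a smooth connected projective complex variety, $E\in|-K_X|$ is a simple normal crossing divisor with a $0$-stratum, and $\Theta$ is an ample divisor containing no $0$-stratum. Every connected component $Q$ of the coarse moduli space of these triples is unirational.
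\end{conj}

They also conjecture that the closure of $Q$ in the moduli space of stable pairs has a finite cover by a toric variety. Alexeev, Arg\"uz and Bousseau \cite{AAB} proved this for normal surfaces with a reduced anticanonical boundary; see \cite{T26} for related unirationality results. Fractional coefficients and reducible surfaces are not covered by their theorem. Both occur throughout the moduli theory of plane curves, del Pezzo surfaces and K3 surfaces with automorphisms \cite{ABB,AE}. For the coefficient $\frac12$, descriptions of moduli by tori appear in the work of Alexeev and Thompson \cite{AT} and of Alexeev and Engel \cite{AE}. Our main result has no restriction on the coefficients or on the singularities.

Fix positive rational numbers $b_1,\dots,b_k,\epsilon,v$. Let $\SP$ be the coarse moduli space of marked stable surface pairs $(X,B+\epsilon\Theta)$ of volume $v$, where $B=\sum b_jB_j$ and $B_j,\Theta$ are effective integral divisors \cite{K23}.

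\begin{theo}\label{main}
Let $Z\subset\SP$ be the locus where $(X,B)$ is a maximal Calabi--Yau pair. Every irreducible component of the closure of $Z$ is unirational. The same holds for the sublocus of $Z$ where the normalization of $X$ and its conductor have prescribed numbers of irreducible components, and in particular for the sublocus where $X$ is normal.
\end{theo}

Maximality cannot be dropped, even for smooth rational surfaces (Example \ref{halphen}).

In higher dimension, Hacking, Keel and Yu single out the uniruledness of $Q$ as a part of their conjecture that is already not obvious. We prove it in all dimensions.

\begin{theo}\label{uniruled}
Let $Q$ be as in Conjecture \ref{conj}. Either $Q$ is the point given by $\PP^n$ with its coordinate hyperplanes and one further hyperplane, or there is a rational curve through every point of $Q$. In particular $Q$ is uniruled whenever it has positive dimension.
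\end{theo}

We do not prove unirationality in dimension three or more, and we do not construct a toric cover in the setting of Theorem \ref{main}.

The proof of Theorem \ref{main} replaces $B$ by an auxiliary boundary with coefficients $\frac12$ and $1$, and treats the components of $B$ as marked curves. The new boundary is a complement in the sense of Shokurov \cite{Sh00}, and we use his lifting method to find it. That index two suffices for Fano varieties of coregularity zero is proved in \cite{FFMP}. Here the complements on different components of $X$ have to agree along the double curves, so we prescribe their restrictions by a canonical rule. The resulting double cover is a union of Looijenga pairs with an involution. We deform it over the locus in the period torus that is fixed by the involution. This description of Looijenga pairs with an antisymplectic involution is taken from Simonetti \cite[Section 2]{Si22}, and it rests on the period theory of \cite{L81,GHK15b,F15}. The marked curves and the gluing impose only further monomial equations on the periods.

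The first section constructs the auxiliary boundary. The second constructs equivariant families of Looijenga pairs over rational bases. The third contains the proofs of the two theorems. We work over $\C$.

\section{Calabi--Yau pairs}

\subsection{Background and smooth models}
Our terminology is that of \cite{K13}. We use inversion of adjunction, the minimal model program for surfaces, and log abundance in dimension at most three \cite{KMM}. We also need the following two results.

\begin{theo}[{\cite[4.37, 4.40]{K13}}]\label{conn}
Let $(X,B)$ be a normal Calabi--Yau pair. The minimal strata of a dlt model all have the same dimension. If there is a stratum of codimension two, then the reduced boundary of the dlt model is connected, and hence so is the non-klt locus of $(X,B)$.
\end{theo}

\begin{theo}[{\cite[5.3, 5.13]{K13}}]\label{glue}
Over a base in characteristic zero, normalization gives a bijection between:
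\begin{itemize}
\item[i.] proper semi-log canonical pairs $(X,\Delta)$ with $K_X+\Delta$ ample;
\item[ii.] proper log canonical pairs $(\bar X,\bar D+\bar\Delta)$ with $\bar D$ reduced and $K_{\bar X}+\bar D+\bar\Delta$ ample, together with a generically free involution $\tau$ of the normalization of $\bar D$ that preserves the different of $\bar\Delta$.
\end{itemize}
The scheme $X$ depends only on $(\bar X,\bar D,\tau)$.
\end{theo}

For the rest of this section, $(X,B)$ is a maximal Calabi--Yau surface pair, with normalization $(\bar X,\bar D+\bar B,\tau)$. Let $\pi\colon W\to\bar X$ be the minimal resolution of a dlt model, and write
$$\pi^*(K_{\bar X}+\bar D+\bar B)=K_W+D+C,\qquad D\text{ reduced},\quad C\geq0,\quad\lfloor C\rfloor=0.$$
The surface $W$ is smooth but possibly disconnected. The pair $(W,D+C)$ is dlt, so $D$ has simple normal crossings. The normalization of $\bar D$ is a disjoint union $G$ of components of $D$. The involution $\tau$ of $G$ preserves the different, which on a component $e$ equals $(D-e+C)|_e$.

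\begin{lem}\label{shape}
On each connected component of $W$, the divisor $D$ is connected and has a node. Every component $e$ of $D$ is a smooth rational curve of one of two kinds:
\begin{itemize}
\item[i.] $e$ contains two nodes of $D$ and is disjoint from $C$;
\item[ii.] $e$ contains one node of $D$, and $C|_e$ has degree one, avoids the node and has coefficients less than one.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $D$ has a node on a given component of $W$. There it is connected by Theorem \ref{conn}, so each of its components $e$ contains a node. The equality
$$2g(e)-2+(D-e)\cdot e+C\cdot e=0$$
gives the two alternatives. Because the pair is dlt, the points of coefficient one in the different are exactly the nodes.

By assumption some component of $W$ contains a node. As $\tau$ preserves the different, any component glued to this one along a curve also contains a node. Finally, $X$ is connected in codimension one, since it is connected and $S_2$.
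\end{proof}

We call the curves of the second kind \emph{ends}.

\subsection{A boundary of index two}
Let $e$ be an end. Choose a coordinate $x$ on $e$ with the node at infinity, and write $C|_e=\sum c_i[x_i]$ with the $x_i$ distinct, so that $\sum c_i=1$.

\begin{defin}\label{sigma}
Define a monic quadratic polynomial by
$$q_e(x)=\begin{cases}
(x-x_1)(x-x_2)&\text{if } C|_e=\frac12[x_1]+\frac12[x_2],\\
(x-x_1)^2&\text{if $x_1$ is the only point with coefficient $\geq\frac12$},\\
(x-\sum c_ix_i)^2&\text{if all coefficients are less than $\frac12$}.
\end{cases}$$
Let $\sigma\in H^0(D,\omega_D^{-2})$ be the section equal to $q_e(x)\,\partial_x^{\otimes2}$ on each end $e$, and to $(x\partial_x)^{\otimes2}$ on each of the other components, where the nodes are placed at $0$ and $\infty$.
\end{defin}

These expressions glue because the quadratic residue of $\sigma^{-1}$ is $1$ on each branch at each node. They do not depend on the coordinate. Thus $\sigma|_e$ is determined by the curve $e$ and its different, and so
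\begin{equation}\label{tausigma}
\tau^*(\sigma|_G)=\sigma|_G.
\end{equation}
Recall that the \emph{standard} coefficients are those of the form $1-\frac1m$. The nonzero ones are at least $\frac12$. By the first two cases of the definition,
\begin{equation}\label{floor}
0\leq\Delta\leq C|_e\text{ with standard coefficients}\quad\Longrightarrow\quad\lfloor3\Delta\rfloor\leq(q_e=0).
\end{equation}

\begin{prop}\label{complement}
There is a section $r\in H^0(W,-2(K_W+D))$ with $r|_D=\sigma$. If $R$ is the divisor of any such section, then $(W,D+\frac12R)$ is log canonical.
\end{prop}

\begin{proof}
We may assume that $W$ is connected. For small $\eta>0$ the pair $(W,D+(1+\eta)C)$ is dlt, and its log canonical divisor is $\Q$-linearly equivalent to $\eta C$. Its minimal model program is a morphism $\mu\colon W\to W'$ that contracts only curves in $\Supp C$. The image $C'$ of $C$ is semiample. Put $D'=\mu_*D$ and
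$$F=C-\mu^*C',\qquad\text{so that}\qquad 0\leq F\leq C,\quad \mu^*(K_{W'}+D')=K_W+D+F.$$
On an end $e$, the divisor $F|_e$ is the fractional part of the different of the reduced dlt pair $(W',D')$. It therefore has standard coefficients.

Suppose $C'=0$. Then $F=C$, and every end falls in the first case of Definition \ref{sigma}. The pair $(W',D')$ is a maximal Calabi--Yau pair with reduced boundary, and every such pair satisfies $2(K_{W'}+D')\sim0$ by \cite{FMM}. Hence $2C\in|-2(K_W+D)|$. A section with divisor $2C$ has the same zeros on $D$ as $\sigma$. Since $D$ is connected, a multiple of it restricts to $\sigma$.

Now suppose $C'\neq0$. Let $\nu\colon V\to W$ be a log resolution of $(W,D+F)$ that is an isomorphism near the nodes of $D$. Identify $D$ with its strict transform, and write
$$\nu^*(K_W+D+F)=K_V+D+F_V,\qquad P=\nu^*\mu^*C',\qquad N=-2(K_V+D)-\lfloor3F_V\rfloor.$$
Then
\begin{equation}\label{adjoint}
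N-D\sim_\Q K_V+\{3F_V\}+3P.
\end{equation}
Adjunction gives $F_V|_D=F|_D$. As the support of $D+F_V$ has simple normal crossings, $\cO_D(N)=\omega_D^{-2}(-\lfloor3F|_D\rfloor)$. By \eqref{floor}, $\sigma$ is a section of this sheaf. It is enough to lift it to $H^0(V,N)$, because $F\geq0$ implies $\nu_*\cO_V(N)\subset\cO_W(-2(K_W+D))$.

If $P$ is big, then $H^1(V,N-D)=0$ by \eqref{adjoint} and Kawamata--Viehweg vanishing, and $\sigma$ lifts. Otherwise $P$ is the pullback of an ample $\Q$-divisor under a fibration $g\colon V\to A$ onto a curve. Consider the exact sequence
$$0\to g_*\cO(N-D)\to g_*\cO(N)\to g_*\cO_D(N)\to R^1g_*\cO(N-D).$$
For a divisor of the form \eqref{adjoint}, Koll\'ar's theorem \cite[10.15]{K95} says that the last sheaf is torsion free and that $H^1$ of the first sheaf vanishes. So it suffices to lift $\sigma$ over the generic point of $A$. If $D$ is vertical there is nothing to check.

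Assume that the horizontal part $D^h$ of $D$ is not empty. The map $g$ factors through $W'$, so $F_V$ and the transform of $C$ are vertical. A general fibre is therefore a $\PP^1$ meeting $D^h$ in two points, say $z=0,\infty$. Let $j$ be the involution of the normalization of $D^h$ that exchanges these points, and let $y$ be a local coordinate on $A$. For even $m$, the sections of $m(K_V+D)$ over the generic point of $A$ are the forms
$$c(y)\,(dz/z\wedge dy)^{\otimes m}.$$
Their restrictions to $D^h$ are exactly the $j$-invariant rational sections of $\omega_{D^h}^{m}$.

Apply this first to a pluricanonical form with divisor $-m(D+C)$ on $W$. Its residue is $j$-invariant, so $j$ preserves the different on $D^h$. Since $\sigma$ is determined by the different, it too is $j$-invariant. Taking $m=-2$ now shows that $\sigma$ lifts generically. This proves that $r$ exists.

The coefficients of $\frac12R|_D$ are at most one and $R$ avoids the nodes. By inversion of adjunction, $(W,D+\frac12R)$ is log canonical in a neighbourhood $U$ of $D$. Consider the boundaries
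$$B_t=D+(1-t)C+\tfrac t2R,\qquad 0\leq t\leq1,$$
which all satisfy $K_W+B_t\equiv0$. For $t<1$ the non-klt locus of $(W,B_t)$ meets $U$ exactly in $D$. Suppose that $(W,B_1)$ is not log canonical, and let $t<1$ be maximal such that $(W,B_t)$ is log canonical. This pair has a non-klt point outside $U$. Its non-klt locus is then disconnected, which contradicts Theorem \ref{conn}.
\end{proof}

\section{Looijenga pairs}

\subsection{Periods and curves}
A Looijenga pair $(Y,D)$ is a smooth projective surface with a connected, singular, nodal anticanonical curve. Then $Y$ is rational and $D$ is a cycle of rational curves. Blowing up a node of $D$ (a \emph{corner blowup}) or a smooth point of $D$ (an \emph{interior blowup}) gives another Looijenga pair.

A \emph{toric model} expresses $(Y,D)$ as an iterated interior blowup of a toric pair. One exists after suitable corner blowups \cite[Proposition 1.3]{GHK15a}, and it persists under further blowups of either kind.

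Let $\Lambda\subset\Pic Y$ be the group of classes of degree zero on every component of $D$. Restriction defines the \emph{period point}
$$\phi_Y\colon\Lambda\to\Pic^0(D)=H^1(D,\C^*).$$

\begin{theo}[Local Torelli; \cite{L81}, {\cite[Section 3]{F15}}]\label{torelli}
The Kuranishi space of deformations of $(Y,D)$ that preserve the nodes of $D$ is smooth. Its period map to $\operatorname{Hom}(\Lambda,H^1(D,\C^*))$ is a local isomorphism.
\end{theo}

\begin{lem}\label{h1}
Let $\Gamma\not\subset D$ be an integral curve on a Looijenga pair, and let $L=\cO_Y(\Gamma)$. Then $h^2(L)=0$, and $h^1(L)=0$ if $\Gamma\cdot D>0$. Moreover $h^0(L)$ is constant in any small deformation of $(Y,D,L)$, provided, when $\Gamma\cdot D=0$, that $L|_D$ remains trivial.
\end{lem}

\begin{proof}
Since $Y$ is rational, $H^i(L)=H^i(L|_\Gamma)=H^i(\omega_\Gamma(D))$ for $i>0$. So $h^2(L)=0$, and $h^1(L)$ is $0$ if $\Gamma\cdot D>0$ and $1$ if $\Gamma\cdot D=0$.

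In the second case, let $L_t$ be a small deformation with $L_t|_D$ trivial. The group $H^2(L_t(-D))$ is dual to $H^0(L_t^{-1})=0$, so $H^1(L_t)$ surjects onto $H^1(\cO_D)=\C$. In both cases semicontinuity shows that $h^1$ and $h^2$ are constant, and hence so is $h^0$.
\end{proof}

\subsection{Equivariant families over rational bases}

\begin{defin}\label{prepared}
A \emph{prepared configuration} consists of a finite disjoint union $(Y,D)$ of Looijenga pairs with toric models, an involution $\iota$ of $(Y,D)$, a finite $\iota$-invariant set $\mathcal M$ of integral curves not contained in $D$, and an involution $\tilde\tau$ of a disjoint union $\tilde G$ of components of $D$. We require the following.
\begin{itemize}
\item[a.] Every $\Gamma\in\mathcal M$ has $\Gamma\cdot D\leq1$. When $\Gamma\cdot D=1$ we write $p_\Gamma=\Gamma\cap D$, and these points are distinct.
\item[b.] Every component of $D$ meets a curve of $\mathcal M$ that is contracted by the toric model.
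\item[c.] Every $\iota$-invariant connected component of $Y$ contains an $\iota$-invariant $\Gamma\in\mathcal M$ with $\Gamma\cdot D=1$.
\item[d.] The curve $\tilde G$ is $\iota$-invariant, and $\tilde\tau$ commutes with $\iota$. Moreover $\tilde\tau$ permutes the nodes on $\tilde G$ and permutes the points $p_\Gamma$ on $\tilde G$.
\end{itemize}
\end{defin}

The toric models are not required to be equivariant.

\begin{prop}\label{family}
A prepared configuration is the fibre over a point $s_0$ of a family over a smooth rational variety $S$. More precisely, there are a smooth projective family $(\mathcal Y,D\times S)\to S$, fibrewise involutions extending $\iota$ and $\tilde\tau$, and flat families of integral curves $\Gamma_S$ extending the $\Gamma\in\mathcal M$. They satisfy $\iota(\Gamma_S)=(\iota\Gamma)_S$, and (a)--(d) hold on every fibre. Up to restriction to dense open subsets of the base, countably many families suffice for all configurations.
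\end{prop}

\begin{proof}
Let the centres of the interior blowups in the toric model move in their one-dimensional torus orbits, and blow them up in a fixed order. This gives a family $(\mathcal Y,D\times T)\to T$ over an algebraic torus, with fibre $Y$ over a point $t_0$, as in \cite[Section 5]{GHK15b}. Every $L\in\Pic Y$ extends to this family.

The restriction $L_t|_D$ is a fixed line bundle twisted by an integral combination of the moving centres. Hence the map $t\mapsto L_t|_D$, with values in a coset of $\Pic^0(D)$, is given by constant multiples of monomials. If $\Gamma\in\mathcal M$ has $\Gamma\cdot D=1$, then $\cO(\Gamma)_t|_D=\cO_D(p_\Gamma(t))$ for a unique smooth point $p_\Gamma(t)$. This point also depends monomially on $t$.

Consider the following conditions on $t\in T$.
\begin{itemize}
\item[i.] $\cO(\Gamma)_t|_D$ is trivial for each $\Gamma\in\mathcal M$ with $\Gamma\cdot D=0$.
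\item[ii.] $\phi_t(\iota^*L)=\iota^*\phi_t(L)$ in $H^1(D,\C^*)$ for all $L\in\Lambda$.
\item[iii.] Suppose that $p_{\Gamma_1},p_{\Gamma_2}$ lie on one component of $\tilde G$, and that $\tilde\tau$ sends them to $p_{\Gamma_1'},p_{\Gamma_2'}$. Then
$$p_{\Gamma_1'}(t)/p_{\Gamma_2'}(t)=\bigl(p_{\Gamma_1}(t)/p_{\Gamma_2}(t)\bigr)^{\pm1},$$
where in torus coordinates $\tilde\tau$ is $x\mapsto cx^{\pm1}$ on that component.
\end{itemize}
Each condition sets some monomials equal to constants, and all of them hold at $t_0$. The component through $t_0$ of the locus they define is therefore a translate of a subtorus. Let $U$ be a Zariski neighbourhood of $t_0$ in this component. We shrink it when necessary.

\emph{The involution $\iota$.} An automorphism of $(Y_t,D)$ that acts trivially on $\Pic Y_t$ descends to the toric model. By (b) it preserves each boundary component and fixes a point of each one-dimensional orbit. So it is the identity. Thus the Kuranishi family of $(Y,D)$ is universal, and $\iota$ acts on it.

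The period map is equivariant. By Theorem \ref{torelli} and (ii), the germ $(U,t_0)$ maps into the fixed locus of $\iota$. Hence $\iota$ extends fibrewise over an analytic neighbourhood of $t_0$ in $U$.

The automorphisms of the pairs $(Y_t,D)$ that act as $\iota^*$ on the Picard group preserve an ample class. They therefore form a scheme of finite type over $U$. We have just seen that this scheme has at most one point in each fibre, and that it has an analytic section near $t_0$. By Zariski's main theorem, the reduced component containing this section maps isomorphically onto a Zariski neighbourhood of $t_0$. So $\iota$ extends algebraically over $U$. It sends $p_\Gamma(t)$ to $p_{\iota\Gamma}(t)$.

\emph{The involution $\tilde\tau$.} By (b) and (iii), there is a unique automorphism $\tilde\tau_t$ of $\tilde G$ that permutes the nodes and the points $p_\Gamma(t)$ in the same way as at $t_0$. It depends algebraically on $t$. The identities $\tilde\tau_t^2=1$ and $\iota\tilde\tau_t=\tilde\tau_t\iota$ hold on the nodes and marked points. Each component contains at least three such points, so they hold everywhere.

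\emph{The curves.} By Lemma \ref{h1} and (i), the spaces $H^0(Y_t,\cO(\Gamma)_t)$, taken on the connected component containing $\Gamma$, form a vector bundle $V_\Gamma$ on $U$. If $\iota\Gamma\neq\Gamma$, put $V'_\Gamma=V_\Gamma$.

If $\iota\Gamma=\Gamma$, then (c) provides an $\iota$-fixed section of that connected component of the family. The line bundle extending $\cO(\Gamma)$ has a unique isomorphism with its pullback by $\iota$ that is the identity along this section. By uniqueness this is a linearization, so $V_\Gamma$ splits over $U$ into two eigenbundles. Let $V'_\Gamma$ be the one that contains the equation of $\Gamma$.

Take the fibre product over $U$ of the projective bundles of lines in $V'_\Gamma$, with one $\Gamma$ from each $\iota$-orbit. It is smooth and rational, and the original curves define a point $s_0$ on it. Let $S$ be a neighbourhood of $s_0$ over which the tautological curves are integral and the marked points are distinct. Each tautological curve $\Gamma_s$ is disjoint from $D$ or meets it at $p_\Gamma(s)$. These curves and their images under $\iota$ give the required family.

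Apart from the shrinking, the construction depends only on discrete data: the toric surfaces and the pattern of blowups, the classes of the marked curves, the actions of $\iota$ and $\tilde\tau$ on classes, nodes and labels, a component of the locus (i)--(iii), and a choice of eigenbundles. There are countably many such data.
\end{proof}

\section{Moduli spaces}

\subsection{Proof of Theorem \ref{main}}
Let $Z$ be any of the loci in the statement. It is constructible, by generic simultaneous resolution and Theorem \ref{glue}. We will show that every point of $Z$ lies in the closure of the image of a rational map $S\dashrightarrow Z$ with $S$ rational, and that countably many such maps suffice. An irreducible complex variety is not a countable union of proper closed subsets. So each component of the closure of $Z$ will be dominated by one of the varieties $S$.

Fix $(X,B+\epsilon\Theta)$ in $Z$, and keep the notation of Section 1. The divisor $\Theta$ is $\Q$-Cartier and ample. Let $L$ be its pullback to $W$. Then $L$ is effective, nef and big, and $(W,D+C+\epsilon L)$ is log canonical.

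\medskip
\emph{Step 1: the double cover.} Choose $r$ as in Proposition \ref{complement}. Let $\tilde W$ be the normalization of the double cover $z^2=r$ in the total space of $-(K_W+D)$. We allow this cover to split over some components of $W$. Let $Y$ be its minimal resolution, with covering involution $\iota$ and projection $f\colon Y\to W$.

The rational $2$-form $z^{-1}$ has divisor $-D_Y$, where
$$K_Y+D_Y=f^*(K_W+D+\tfrac12R).$$
By the Hurwitz formula and the minimality of the resolution, $D_Y$ is effective. It is integral and the pair is log canonical, so $D_Y$ is reduced and nodal. The cover is \'etale over the nodes of $D$, so $D_Y$ has a node on each connected component of $Y$. By Theorem \ref{conn}, $(Y,D_Y)$ is a disjoint union of Looijenga pairs. After blowing up nodes we may assume that the components of $D_Y$ are smooth.

Let $\tilde G$ be the disjoint union of the components of $D_Y$ that dominate components of $G$. It is the normalization of the cover $z^2=\sigma|_G$, and $\tilde G/\iota=G$. By \eqref{tausigma}, $\tau$ lifts to an involution $\tilde\tau$ of $\tilde G$ that preserves the vector field $z$ and commutes with $\iota$. The nodes of $D_Y$ on $\tilde G$ are the zeros of this vector field, so $\tilde\tau$ permutes them.

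\medskip
\emph{Step 2: preparation.} Mark all curves on $Y$, other than the components of $D_Y$, that are contracted by $\pi\circ f$ or lie over $\Supp(C+L)$. Blow up all nodes of $D_Y$ repeatedly, at least once, until there are toric models and no marked curve passes through a node.

On an $\iota$-invariant connected component, $\iota$ changes the sign of $z^{-1}$ and hence reverses the orientation of the cycle. Since the nodes have been blown up, $\iota$ preserves some component of $D_Y$ and exchanges its two nodes. It therefore fixes a smooth point of $D_Y$.

Choose a finite set $\Pi$ of smooth points of $D_Y$ with the following properties. It contains such a fixed point on each invariant connected component. It contains all the intersection points with marked curves. It meets every component of $D_Y$. It is invariant under $\iota$, and $\Pi\cap\tilde G$ is invariant under $\tilde\tau$. This is possible because the two involutions commute.

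Perform interior blowups at all points of $\Pi$ repeatedly, at least once, until the marked curves are disjoint from the boundary. Mark all the new exceptional curves as well. The result is a prepared configuration whose points $p_\Gamma$ are exactly those of $\Pi$. We keep the notation $f\colon Y\to W$, and let $\mathcal Y\to S$ be the family of Proposition \ref{family}. We shrink $S$ around $s_0$ as needed.

\medskip
\emph{Step 3: descent.} Let $H$ be very ample on $W$, and let $\mathcal H$ be an extension of $f^*H$ to $\mathcal Y$. For $m\geq1$, a general member of $|mf^*H|$ on each connected component of $Y$ is integral and meets $D_Y$. By Lemma \ref{h1}, $mf^*H$ has no higher cohomology.

Hence $\mathcal H$ is relatively generated near $s_0$. Its relative section algebra is flat at $s_0$ and restricts there to the section algebra of $f^*H$. Its $\operatorname{Proj}$ is thus a flat deformation of $\tilde W$, on which $\iota$ acts. Taking invariants commutes with base change, so the quotient is a flat deformation $\mathcal W\to S$ of $W$. We may assume that it is smooth. We write $f\colon\mathcal Y\to\mathcal W$ for the projection.

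Let $\gamma\subset W$ be a $\pi$-exceptional curve or a component of $D+C+L$. It is the image of a curve $\Gamma$ that is either marked or contained in $D_Y$. The divisor $\gamma_S=f(\Gamma_S)$ is Cartier, and its fibre over $s_0$ is supported on $\gamma$.

We claim that this fibre is reduced. Near the generic point of $\gamma$, the map $f$ is the quotient by $\iota$. If $\iota$ does not fix $\Gamma$ pointwise, the quotient is \'etale there, and the claim follows from $\iota(\Gamma_S)=(\iota\Gamma)_S$. If $\iota$ does fix $\Gamma$ pointwise, then $\Gamma_S$ has an anti-invariant local equation. It therefore coincides with the fixed divisor, which is smooth over $S$, and the claim again follows.

Deforming each such curve with its coefficient, we get divisors $\mathcal D,\mathcal C,\mathcal L$ on $\mathcal W$ that restrict to $D,C,L$. For $s$ near $s_0$ they have these properties.
\begin{itemize}
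\item The pair $(W_s,D_s+C_s+\epsilon L_s)$ is log canonical, by inversion of adjunction.
\item $K_{W_s}+D_s+C_s\equiv0$, and $D_s$ has a node on each connected component of $W_s$.
\item $L_s$ is nef and big. Indeed it is effective, and it has the same intersection numbers with its integral components as $L$ has.
\end{itemize}

We also need to know that $f^*\gamma_S$ is supported on the boundary and the marked curves. This is true of $f^*\gamma$. Deform $f^*\gamma$ curve by curve and subtract the result from $f^*\gamma_S$. By the local description above, the difference is $f$-exceptional. It is also numerically trivial on the fibres over $S$, so it is zero by negative definiteness.

\medskip
\emph{Step 4: gluing.} The involution $\tilde\tau$ of $\tilde G\times S$ commutes with $\iota$. It descends to an involution $\tau$ of the family $G_S=(\tilde G\times S)/\iota$ of components of $\mathcal D$, and we may assume that $\tau$ is generically free on every fibre.

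Let $0\leq\delta\leq\epsilon$, and pull back to $\tilde G\times S$ the different of $\mathcal D+\mathcal C+\delta\mathcal L$ on $G_S$. By Step 3, this is a combination with constant coefficients of the sections given by the nodes and the points $p_\Gamma(s)$. These sections are disjoint, and $\tilde\tau$ permutes them in the same way on every fibre. The different is invariant at $s_0$. Hence it is $\tau$-invariant for all $s$.

By log abundance, $L_s$ is semiample. Its ample model is the log canonical model of $(W_s,D_s+C_s+\delta L_s)$ for every $0<\delta\leq\epsilon$. The deformations of the $\pi$-exceptional curves are contracted, and the other curves $\gamma_s$ are not. By Theorem \ref{glue}, this model glues along $\tau$ to a stable pair $(X_s,B_s+\delta\Theta_s)$, where $X_s$ does not depend on $\delta$. Using two values of $\delta$, we see that $K_{X_s}+B_s$ is $\Q$-Cartier. It is numerically trivial, and $(X_s,B_s)$ is maximal.

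The volume is the same as at $s_0$, and so are the numbers of components of the normalization and of its conductor. Carrying out the construction over the generic point of $S$ and spreading out, we obtain a rational map $S\dashrightarrow Z$. It depends only on the family of Proposition \ref{family}, the class $f^*H$ and finitely many rational coefficients. So only countably many such maps occur.

\medskip
\emph{Step 5: specialization.} It remains to check that the original pair lies in the closure of the image. Let $S'\subset S$ be a smooth curve through $s_0$ that meets the open set over which we spread out. By inversion of adjunction, the threefold pair
$$\bigl(\mathcal W_{S'},\ \mathcal D+\mathcal C+\epsilon\mathcal L+W\bigr)$$
is log canonical. Its log canonical divisor is nef and big over $S'$, so it is relatively semiample by log abundance.

The fibre over $s_0$ of its log canonical model is demi-normal. It receives a birational morphism with connected fibres from $W$. Hence it is normal, and it equals $\bar X$.

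Apply Theorem \ref{glue} over $S'$. This gives a stable family whose fibre over $s_0$ has normalization $\bar X$, with the original conductor, boundary and involution. By the uniqueness in that theorem, the fibre is $(X,B+\epsilon\Theta)$. This completes the proof. \qed

\begin{remark}
The proof deforms each irreducible component of $B+\Theta$ separately. It therefore preserves any linear relation among the divisors $B_j$ and $\Theta$. In particular it applies to boundary polarized pairs, for which $\Theta$ is a prescribed combination of the $B_j$.
\end{remark}

\begin{ex}\label{halphen}
Let $X$ be a general Halphen surface of index $m\geq13$ (see \cite{CD12}). It is the blowup of nine points on a smooth plane cubic, whose strict transform $E$ has normal bundle of order $m$. For a smooth $F\in|-mK_X|$, the pair $(X,\frac1mF)$ is a klt Calabi--Yau pair.

Every small Calabi--Yau deformation of this pair is a smooth rational surface with $K^2=0$ and a smooth curve in $|-mK|$. So it is again a Halphen surface of index $m$. For any polarization by a very ample divisor, the corresponding component of the Calabi--Yau locus dominates the modular curve $X_1(m)$ through $X\mapsto(E,\cO_E(E))$. This curve has positive genus, so the component is not unirational.
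\end{ex}

\subsection{Pairs of arbitrary dimension}
Let $(X,E,\Theta)$ be as in Conjecture \ref{conj}. Put $n=\dim X\geq1$ and $L=\cO_X(\Theta)$. By Theorem \ref{conn}, every stratum of $E$ contains a $0$-stratum. So every positive-dimensional stratum, with its induced boundary, is again a pair of the same kind.

If $\Sigma$ is a reduced union of strata, the vanishing theorem of Ambro and Fujino \cite{Fu11} gives $H^1(X,\mathcal I_\Sigma\otimes L)=0$. Therefore
\begin{equation}\label{onto}
H^0(X,L)\to H^0(\Sigma,L|_\Sigma)\quad\text{is surjective}.
\end{equation}

\begin{prop}\label{dense}
Suppose that a connected algebraic group $A$ of automorphisms of $(X,E)$ preserves $L$ and has a dense orbit on $|L|$. Then $X=\PP^n$, $E$ is the union of the coordinate hyperplanes, and $L=\cO(1)$.
\end{prop}

\begin{proof}
The group $A$ fixes a $0$-stratum, so it is affine. It contains no additive subgroup. Otherwise $X\setminus E$ would contain an open set of the form $\mathbb A^1\times V$, and such a variety has no nonzero logarithmic volume form. Hence $A$ is a torus, of some dimension $a\leq n$. The hypothesis gives $h^0(L)\leq a+1$.

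We use induction on $n$. The case $n=1$ is clear, so let $n\geq2$. By \eqref{onto}, $A$ has a dense orbit on the complete linear system of $L$ on each stratum. By induction, every stratum of $E$ is a projective space with its coordinate hyperplanes, polarized by $\cO(1)$.

If $a=n$, then $(X,E)$ is a smooth toric pair. The polytope of $L$ has at most $n+1$ lattice points, so it is a unimodular simplex. This is the asserted case.

Suppose that $a<n$, and let $E_1\cong\PP^{n-1}$ be a component of $E$. Then $h^0(X,L)\leq n=h^0(E_1,L)$, so no nonzero section of $L$ vanishes on $E_1$. Applying \eqref{onto} to the union of $E_1$ and a $0$-stratum, we find that every $0$-stratum lies on $E_1$.

Choose a $0$-stratum $p$, and let $\ell$ be the $1$-stratum through $p$ that is not contained in $E_1$. Its second $0$-stratum $p'$ lies on $E_1$. Let $\ell'\subset E_1$ be the coordinate line through $p$ and $p'$.

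If $n\geq3$, then $\ell$ and $\ell'$ lie in a common $2$-stratum. They are then distinct lines in $\PP^2$ that meet twice, which is impossible. If $n=2$, then $X$ is rational and $E=\ell+\ell'$. Riemann--Roch gives
$$h^0(L)=1+\tfrac12(L^2+L\cdot E)=2+\tfrac12L^2>2=n,$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniruled}]
Let $(X,E,\Theta)$ be a point of $Q$. Let $|L|^\circ\subset|L|$ be the open set of divisors that contain no $0$-stratum. The fibres of the morphism $|L|^\circ\to Q$ are the orbits of the automorphism group of $(X,E,L)$, which is an algebraic group because $L$ is ample.

If this morphism is constant, Proposition \ref{dense} shows that the triple is $\PP^n$ with its coordinate hyperplanes and a further hyperplane. That triple is rigid, so $Q$ is a point. Otherwise the morphism is nonconstant on a general line through $\Theta$. The image of this line is a rational curve through the given point of $Q$.
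\end{proof}

\begin{thebibliography}{GHK15b}

\bibitem[AAB24]{AAB} V. Alexeev, H. Arg\"uz, P. Bousseau, \emph{The KSBA moduli space of stable log Calabi--Yau surfaces}, arXiv:2402.15117.

\bibitem[ABB+23]{ABB} K. Ascher, D. Bejleri, H. Blum, K. DeVleming, G. Inchiostro, Y. Liu, X. Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, preprint, 2023.

\bibitem[AE22]{AE} V. Alexeev, P. Engel, \emph{Compactifications of moduli spaces of K3 surfaces with a nonsymplectic involution}, preprint, 2022.

\bibitem[AT21]{AT} V. Alexeev, A. Thompson, \emph{ADE surfaces and their moduli}, J. Algebraic Geom. 30 (2021).

\bibitem[CD12]{CD12} S. Cantat, I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012).

\bibitem[FFMP25]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga, J. Peng, \emph{Complements and coregularity of Fano varieties}, Forum Math. Sigma 13 (2025).

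\bibitem[FMM25]{FMM} S. Filipazzi, M. Mauri, J. Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, Algebra Number Theory 19 (2025).

\bibitem[Fri15]{F15} R. Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[Fuj11]{Fu11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[GHK15a]{GHK15a} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015).

\bibitem[GHK15b]{GHK15b} M. Gross, P. Hacking, S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).

\bibitem[HKY20]{HKY} P. Hacking, S. Keel, T. Y. Yu, \emph{Secondary fan, theta functions and moduli of Calabi--Yau pairs}, arXiv:2008.02299.

\bibitem[KMM94]{KMM} S. Keel, K. Matsuki, J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994); correction, Duke Math. J. 122 (2004).

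\bibitem[Kol95]{K95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[Kol13]{K13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[Kol23]{K23} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[Loo81]{L81} E. Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. 114 (1981).

\bibitem[Sho00]{Sh00} V. V. Shokurov, \emph{Complements on surfaces}, J. Math. Sci. 102 (2000).

\bibitem[Sim22]{Si22} A. Simonetti, \emph{$\mathbb Z/2\mathbb Z$-equivariant smoothings of cusp singularities}, arXiv preprint, 2022.

\bibitem[Tra26]{T26} P. Q. B. Tran, \emph{Surfaces with canonical hyperplane sections and their moduli spaces}, arXiv:2611.41615.

\end{thebibliography}

\end{document}
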